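\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Characterization of the Graphs with Maximum Multiplicity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnson, Loewy and Smith showed that the graphs whose symmetric matrices have maximum eigenvalue multiplicity two are the graphs of two parallel paths, together with six exceptional families. We give a short, self-contained proof, valid over every infinite field. One bordering argument excludes the homeomorphs of both $K_4$ and $K_{2,3}$. The rest is a question about arcs on a cycle: three edge-disjoint arcs give multiplicity three, two edges that meet every arc give two parallel paths, and when neither occurs the cycle reduces to a pentagon, which yields all six families at once.
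\end{abstract}

\section{Introduction}

Fix an infinite field $F$. For a finite simple graph $G$, let $S(G)$ be the set of symmetric matrices over $F$, indexed by the vertices of $G$, whose nonzero off-diagonal entries occur exactly at the edges of $G$. The diagonal is arbitrary. Put
$$M(G)=\max\{\dim\ker A : A\in S(G)\}.$$
When $F=\mathbb{R}$, shifting the diagonal shows that $M(G)$ is the largest multiplicity of an eigenvalue of a matrix in $S(G)$.

Fiedler \cite{F} showed that $M(G)=1$ only for paths. The graphs with $M(G)=2$ were determined by Johnson, Loewy and Smith \cite{JLS}, who also noted that their result holds over any infinite field. Their proof excludes homeomorphs of $K_4$ by four separate matrix completions, and then examines where pendant paths may be attached, according to the number of cycles in the graph. The real 2-connected case was found independently by Hogben and van der Holst \cite{HH} and was extended to signed graphs in \cite{AHLH}. Those arguments rest on the minor monotonicity of a Colin de Verdi\`ere type parameter, and they do not reach the exceptional graphs, all of which have cut vertices. Unicyclic graphs were treated in \cite{BFH2}.

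Here we prove the whole theorem of \cite{JLS} (Theorem \ref{main} below) from elementary linear algebra; references are given for credit only. The savings come from two places. Lemma \ref{three} replaces the matrix completions, and the arcs of Section 4 put chords and pendant paths on the same footing, so that their possible positions never have to be enumerated.

\section{Homeomorphs of $K_4$ and $K_{2,3}$, and preliminaries}

We write $A(U|W)$ for the matrix $A$ with the rows in $U$ and the columns in $W$ removed. A path may consist of a single vertex. As in \cite{JLS}, an $hK_4$ or an $hK_{2,3}$ is a graph obtained from $K_4$ or $K_{2,3}$ by subdividing edges. The size of $F$ enters only through the fact that finitely many nonzero polynomials over $F$ are simultaneously nonzero at some point whose coordinates are all nonzero.

The first lemma collects standard facts; see \cite{BFH1} for sharper forms at a cut vertex.

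\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $M(G)\ge1$, and $M$ is additive over connected components.
\item[(b)] $M(G)\ge M(G-v)-1$ for each vertex $v$.
\item[(c)] If $G$ is the union of edge-disjoint subgraphs $G_1,G_2$ with $k$ common vertices, then $M(G)\ge M(G_1)+M(G_2)-k$.
\item[(d)] If $s$ is the only neighbor of $t$, then $M(G)\le\max\{M(G-t),\,M(G-s-t)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the diagonal can be chosen to make every row sum zero, and a disjoint union of graphs corresponds to a direct sum of matrices. For (b), adding a row and a column raises the rank by at most two. For (c), pad optimal matrices for $G_1$ and $G_2$ with zeros and add them; rank is subadditive. For (d), let $A\in S(G)$. If $a_{tt}\ne0$, the Schur complement of this entry lies in $S(G-t)$. If $a_{tt}=0$, the principal block on $\{s,t\}$ is invertible and its inverse has zero $(s,s)$ entry, so its Schur complement lies in $S(G-s-t)$. Taking a Schur complement preserves nullity.
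\end{proof}

Two sets $U,W$ of $k$ vertices each are \emph{linked} if there are $k$ vertex-disjoint paths, each starting in $U$ and ending in $W$. The connection between such paths and generic minors is classical \cite{L}; see \cite{FFH} for matrices in $S(G)$, and \cite[Appendix A]{JLS} for the case of a single path.

\begin{lemma}\label{generic}
Let $I$ be either the pair of ends of an edge lying on a cycle of a graph $H$, or a set of vertices from distinct components of $H$. Then some $B\in S(H)$ has nullity $|I|$ and has no nonzero null vector that vanishes on a set linked to $I$.
\end{lemma}

\begin{proof}
Let $H'$ be $H$ without the edge inside $I$, if there is one. Let $X$ be the symmetric matrix with independent indeterminates on the diagonal and at the edges of $H'$, and zeros elsewhere.

If $U$ and $W$ are linked in $H'$, then $\det X(U|W)$ is a nonzero polynomial. To see this, give the value $1$ to the edges of the linking paths and to the diagonal entries of the vertices on none of them, and $0$ to all other indeterminates. A path $v_0\cdots v_m$ then contributes a block with rows $v_1,\dots,v_m$ and columns $v_0,\dots,v_{m-1}$, which is triangular with unit diagonal. Up to permutations, $X(U|W)$ is the direct sum of these blocks and an identity matrix.

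We may therefore specialize $X$ to a matrix in $S(H')$ for which all these $X(U|W)$ are invertible. In particular, $Y=X(I|I)$ is invertible. List $I$ first and put
$$X=\begin{bmatrix} * & R^T\\ R& Y\end{bmatrix},\qquad
B=\begin{bmatrix} R^TY^{-1}R & R^T\\ R& Y\end{bmatrix}.$$
Then $B$ has nullity $|I|$. If the vertices of $I$ lie in distinct components, $R^TY^{-1}R$ is diagonal. If $I=\{a,b\}$ and $ab$ lies on a cycle, then $\{a\}$ and $\{b\}$ are linked in $H'$. Writing $r_a,r_b$ for the columns of $R$, we get
$$0\ne\det X(a|b)=-(r_b^TY^{-1}r_a)\det Y,$$
so the $(a,b)$ entry of $B$ is nonzero. In both cases $B\in S(H)$.

Finally, let $J$ be linked to $I$ in $H$. Each linking path contains just one vertex of $I$, so it lies in $H'$. Hence $B(I|J)=X(I|J)$ is invertible, and a null vector of $B$ that vanishes on $J$ is zero.
\end{proof}

\begin{corollary}[Fiedler]\label{path}
$M(G)=1$ if and only if $G$ is a path.
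\end{corollary}

\begin{proof}
For a path, the rows of the matrix show successively that a null vector vanishing at one end is zero. If $G$ contains a cycle, Lemma \ref{generic} gives $M(G)\ge2$. A forest other than a path is disconnected or has a vertex whose removal leaves at least three components, so $M(G)\ge2$ by Lemma \ref{basic}(a),(b).
\end{proof}

\begin{lemma}\label{three}
Let $w_1,w_2,w_3$ be three neighbors of a vertex $v$ of $G$. Suppose that $B\in S(G-v)$ has nullity two, and that no nonzero null vector of $B$ vanishes at two of the $w_i$. Then $M(G)\ge3$.
\end{lemma}

\begin{proof}
Take a basis of $\ker B$ as the columns of a matrix, and let $p_w\in F^2$ be its row at the vertex $w$. By hypothesis, any two of $p_{w_1},p_{w_2},p_{w_3}$ form a basis of $F^2$. Consider the space of vectors $g$ that are supported on the neighbors of $v$ and satisfy $\sum_w g_wp_w=0$. For each neighbor $w$, the vector $p_w$ is a combination of two $p_{w_i}$ with $w_i\ne w$, so the coordinate $g_w$ is not identically zero on this space. Thus some $g$ in the space is nonzero at every neighbor of $v$. Since $g$ annihilates $\ker B$ and $B$ is symmetric, $g=By$ for some $y$. The matrix
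$$\begin{bmatrix}B&By\\ y^TB& y^TBy\end{bmatrix}\in S(G)$$
has the same rank as $B$, and so has nullity three.
\end{proof}

\begin{lemma}\label{homeo}
If $G$ has an $hK_4$ or an $hK_{2,3}$ as a subgraph, then $M(G)\ge3$.
\end{lemma}

\begin{proof}
In an $hK_4$, let $v$ be a vertex of degree three, with neighbors $w_1,w_2,w_3$. In $G-v$ the $w_i$ are joined by three disjoint paths to the cycle through the other three vertices of degree three. Choose an edge $ab$ of this cycle. Any two of the paths can be continued disjointly along the cycle to $a$ and $b$, so any two of the $w_i$ are linked to $\{a,b\}$ in $G-v$. Lemma \ref{generic} now supplies the matrix $B$ required in Lemma \ref{three}.

An $hK_{2,3}$ consists of three internally disjoint paths between two vertices $u$ and $v$, each with nonempty interior. Let $z_i$ and $w_i$ be the neighbors of $u$ and $v$ on the $i$th path (possibly $z_i=w_i$), and let $H=G-u-v$. We may assume that the three interiors lie in distinct components of $H$, for otherwise a shortest path in $H$ between two of them completes an $hK_4$.

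Lemma \ref{generic}, with $I=\{w_1,w_2,w_3\}$, gives $L\in S(H)$ whose null space has a basis $y_1,y_2,y_3$ with $y_i(w_j)=\delta_{ij}$. Replacing $w_i$ by $z_i$ in $I$ gives a set linked to $I$, so $y_i(z_i)\ne0$. Hence there is a vector $g$, nonzero exactly at the neighbors of $u$ in $H$, with $g^Ty_i\ne0$ for $i=1,2,3$. Let
$$B=\begin{bmatrix}L&g\\ g^T&0\end{bmatrix}\in S(G-v).$$
If $Lx+\xi g=0$, multiplication by $y_1^T$ shows that $\xi=0$. So the null vectors of $B$ are the vectors $(\sum c_iy_i,\,0)$ with $\sum c_i\,g^Ty_i=0$. They form a space of dimension two. The value of such a vector at $w_i$ is $c_i$, and if two of the $c_i$ vanish, so does the third. Lemma \ref{three} applies again.
\end{proof}

\section{Graphs of two parallel paths}

\begin{definition}
A graph other than a path is a \emph{graph of two parallel paths} if its vertices can be partitioned into induced paths $p_1\cdots p_r$ and $q_1\cdots q_s$ so that there is no pair of edges $p_iq_l$, $p_kq_j$ with $i<k$ and $j<l$.
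\end{definition}

The next lemma is from \cite{JLS}; we prove it by the zero forcing argument of \cite{AIM}.

\begin{lemma}\label{parallel}
A graph $G$ of two parallel paths has $M(G)=2$.
\end{lemma}

\begin{proof}
By Corollary \ref{path}, $M(G)\ge2$. If $A\in S(G)$ has nullity at least three, it has a null vector $x\ne0$ vanishing at $p_1$ and $q_1$. Take $i$ and $j$ maximal such that $x$ vanishes at $p_1,\dots,p_i$ and at $q_1,\dots,q_j$. By symmetry assume $i<r$, so that $x(p_{i+1})\ne0$. Row $p_i$ of $Ax=0$ shows that $x$ is nonzero at a second neighbor of $p_i$, which must be some $q_l$ with $l>j$. Then $j<s$, and in the same way $q_j$ has a neighbor $p_k$ with $k>i$. The edges $p_iq_l$ and $p_kq_j$ violate the definition.
\end{proof}

\begin{lemma}\label{cut}
Let $M(G)=2$. If $G$ is disconnected, or if $G-u$ has at least three components for some vertex $u$, then $G$ is a graph of two parallel paths.
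\end{lemma}

\begin{proof}
We use Lemma \ref{basic} and Corollary \ref{path}. If $G$ is disconnected, it has two components and both are paths. In the other case $M(G-u)\le3$, so $G-u$ has exactly three components $D_1,D_2,D_3$, all paths. Let $G_i$ be induced by $D_i$ and $u$. Two applications of Lemma \ref{basic}(c) give $M(G_1)+M(G_2)+M(G_3)\le4$. So two of the $G_i$, say $G_1$ and $G_2$, are paths, and $u$ is an end of each because $D_1$ and $D_2$ are connected. The induced paths $G_1\cup G_2$ and $D_3$ are parallel, since every edge between them contains $u$.
\end{proof}

\section{Graphs with a cycle and $M=2$}

To attach a \emph{tail} at a vertex $u$ is to add a new path and join one of its ends to $u$ by an edge; we then call $u$ a \emph{root}. Two chords of a cycle \emph{cross} if their four ends are distinct and alternate around the cycle.

\begin{definition}
A \emph{tailed polygon} consists of a cycle $C$, a set of pairwise noncrossing chords of $C$, and at most one tail at each vertex of $C$.
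\end{definition}

The next proof follows the usual argument for the characterization of outerplanar graphs \cite{CH}.

\begin{lemma}\label{polygon}
If $M(G)=2$ and $G$ is not a graph of two parallel paths, then $G$ is a tailed polygon.
\end{lemma}

\begin{proof}
By Lemma \ref{cut}, $G$ is connected and no $G-u$ has three or more components. As $G$ is not a path, it cannot then be a tree. Let $C$ be a longest cycle. No two chords of $C$ cross, since $G$ contains no $hK_4$ by Lemma \ref{homeo}.

Let $D$ be a component of $G-C$. If $D$ had two neighbors on $C$, a path between them through $D$ would give a longer cycle if they were consecutive on $C$, and an $hK_{2,3}$ if they were not. So $D$ has a single neighbor $u$ on $C$. Since $M(G-D)\ge2$, Lemma \ref{basic}(c) and Corollary \ref{path} show that $D$ and $u$ induce a path. Its vertex $u$ is an end, as $D$ is connected, so $D$ is a tail. Two tails at $u$ would give $G-u$ at least three components.
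\end{proof}

\begin{definition}
The \emph{arcs} of a tailed polygon are the following subpaths of $C$: for each chord, the two subpaths between its ends (\emph{chord arcs}), and for each root, the subpath formed by the two edges of $C$ at that root (a \emph{root arc}).
\end{definition}

\begin{lemma}\label{pack}
If a tailed polygon $G$ has three pairwise edge-disjoint arcs, then $M(G)\ge3$.
\end{lemma}

\begin{proof}
Choose such arcs $S_1,S_2,S_3$ with the greatest total length. Each has an interior vertex, and any two share at most one vertex, which is an end of both. For $i=1,2,3$ in turn we make a deletion that does not increase $M$.

If $S_i$ is a chord arc, let $K$ be the subgraph induced by $S_i$ and the tails at its interior vertices. Delete all edges of $K$, including the chord of $S_i$, and all vertices of $K$ except the two ends of $S_i$. Because chords do not cross, every edge at a deleted vertex belongs to $K$. Since $K$ contains a cycle, $M(K)\ge2$, and Lemma \ref{basic}(c) with $k=2$ shows that $M$ does not increase.

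If $S_i$ is not a chord arc, delete its interior vertex $u$, which is a root, and the tail at $u$. By Lemma \ref{basic}(b), deleting $u$ raises $M$ by at most one. The tail is then a component, and deleting it lowers $M$ by one.

Let $G'$ be the resulting graph. What is left of $C$ is three disjoint paths. Suppose that a chord present in $G'$ joins two of them, and let $S_i$ be the arc that lies between these two. One arc of this chord contains $S_i$ and has no edge in common with the other two chosen arcs. It is not $S_i$ itself, or the chord would have been deleted. So it is longer than $S_i$, contrary to our choice. Hence $G'$ has three components, and $M(G)\ge M(G')\ge3$.
\end{proof}

\begin{lemma}\label{pierce}
If $G$ is a tailed polygon and $C$ has two edges $e,f$ such that every arc contains $e$ or $f$, then $G$ is a graph of two parallel paths.
\end{lemma}

\begin{proof}
Removing $e$ and $f$ splits $C$ into two paths; number both from $e$ toward $f$. Each chord joins one path to the other, since otherwise one of its arcs would avoid $e$ and $f$. Each root lies on $e$ or $f$, so it is an end of one of the paths, and its tail prolongs that path. The prolonged paths are induced and cover $G$. Edges $p_iq_l$ and $p_kq_j$ between them with $i<k$ and $j<l$ would be crossing chords of $C$.
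\end{proof}

\section{The exceptional graphs and the main theorem}

\begin{definition}\label{exc}
An \emph{exceptional graph} is obtained from a $5$-cycle with a possibly empty set of noncrossing chords by doing exactly one of the following at each of the five vertices:
\begin{enumerate}
\item attach a tail; or
\item provided that the two neighbors of the vertex on the cycle are joined by a chord, subdivide the two cycle edges at the vertex any number of times (possibly zero).
\end{enumerate}
\end{definition}

Noncrossing chords of a pentagon have a common end. We may thus name the vertices $u,a,b,c,d$ in cyclic order so that the chords are among $ub$ and $uc$, and the second option is then available at most at $a$ and $d$. The six resulting families are listed in the Appendix. They are the families derived in \cite[Section 5]{JLS} and referred to there as Table B1.

\begin{theorem}[Johnson, Loewy and Smith]\label{main}
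Over any infinite field, $M(G)=2$ if and only if $G$ is a graph of two parallel paths or an exceptional graph.
\end{theorem}

\begin{proof}
Suppose that $M(G)=2$ and that $G$ is not a graph of two parallel paths. By Lemma \ref{polygon}, $G$ is a tailed polygon, with cycle $C$.

Call a chord arc an \emph{ear} if all its interior vertices have degree two in $G$. An arc that is minimal under inclusion is a root arc or an ear. Indeed, a root in the interior of a chord arc gives a root arc inside it, and a chord at an interior vertex gives a shorter chord arc inside it, because chords do not cross. Thus every arc contains a root arc or an ear.

Contract the interior of each ear to a single vertex, turning $C$ into a cycle $C'$. No contracted edge lies in a root arc or in a second ear, since roots and ends of ears have degree at least three. \emph{Mark} the roots and the contracted interiors. Each root arc or ear has now become the pair of edges of $C'$ at a marked vertex, so Lemmas \ref{pack} and \ref{pierce} give:
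\begin{enumerate}
\item[(i)] no three marked vertices are pairwise nonconsecutive on $C'$;
\item[(ii)] no two edges of $C'$ cover all the marked vertices.
\end{enumerate}
If some vertex of $C'$ is unmarked, the marked vertices fall into maximal runs, of sizes $n_1,n_2,\dots$. Put $k=\sum\lceil n_i/2\rceil$ (compare the count for unicyclic graphs in \cite{BFH2}). There are $k$ pairwise nonconsecutive marked vertices, and $k$ edges suffice to cover all marked vertices. Then (i) gives $k\le2$ and (ii) gives $k\ge3$, which is absurd.

So every vertex of $C'$ is marked. Its length is at most five by (i) and at least five by (ii). The chords of $C$ remain noncrossing chords of this pentagon, and each of its vertices is either a root or the contracted interior of an ear. Hence $G$ is exceptional.

For the converse, by Lemma \ref{parallel} we need only consider an exceptional graph $G$. It contains a cycle, so $M(G)\ge2$. Label the pentagon as above and let $t_1\cdots t_m$ be the tail at $u$, with $t_1$ adjacent to $u$. Put $G_i=G-\{t_{i+1},\dots,t_m\}$ for $0\le i\le m$, and $G_{-1}=G_0-u$. Lemma \ref{basic}(d) gives
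$$M(G_i)\le\max\{M(G_{i-1}),M(G_{i-2})\}\qquad(1\le i\le m).$$
It therefore suffices to show that $G_0$ and $G_{-1}$ are graphs of two parallel paths. For $x\in\{a,b,c,d\}$, let $P_x$ be the path formed by $x$ and its tail, or by $x$ and the subdividing vertices beside it. In $G_0$, use the path made of $P_a,u,P_d$ and the path made of $P_b,P_c$. The edges between them are, in order, one from $P_a$ to $b$, whichever of $ub$ and $uc$ are present, and one from $P_d$ to $c$; no two of these cross. In $G_{-1}$, use the path made of $P_a,P_b$ and the path made of $P_d,P_c$. The only edge between them is $bc$, and $b$ has degree three, so $G_{-1}$ is not itself a path. Thus $M(G)=2$.
\end{proof}

\begin{remark}
The two classes in Theorem \ref{main} are disjoint. If an exceptional graph is partitioned into induced paths, then each tail contains an end of one of them. So does the interior of each ear, since otherwise the whole ear would lie in one path, and its chord would keep that path from being induced. This accounts for five ends, and two paths have at most four.
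\end{remark}

\section*{Appendix: the six exceptional families}

The pentagon is $u,a,b,c,d$. Each tail has an arbitrary positive number of vertices.

\begin{center}
\begin{tabular}{c|c|c}
chords & tails at & edges that may be subdivided\\ \hline
none & $u,a,b,c,d$ & none\\
$ub$ & $u,a,b,c,d$ & none\\
$ub$ & $u,b,c,d$ & $ua,\ ab$\\
$ub,\ uc$ & $u,a,b,c,d$ & none\\
$ub,\ uc$ & $u,b,c,d$ & $ua,\ ab$\\
$ub,\ uc$ & $u,b,c$ & $ua,\ ab,\ cd,\ du$
\end{tabular}
\end{center}

\end{document}
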